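\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Text}{T_{\rm ext}}
\newcommand{\tepi}{\tau_{\rm epi}}
\newcommand{\tper}{\tau_{\rm per}}

\begin{document}

\begin{center}
{\LARGE The Contact Process on a Scale-Free Graph\\[3pt] Adapting to the Infection}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the critical power-law exponent for the existence of a subcritical phase of the contact process on a scale-free network whose vertices resample their edges only while they have an infected neighbour. For constant update rates this exponent is four, which solves a problem posed by Fernley, M\"orters and Ortgiese. More generally, we let a vertex of expected degree $k$ update at a rate of order $k^\eta$ and determine the critical exponent for every real $\eta$. It is neither continuous nor monotone in $\eta$, and for $\eta>1$ it lies below the mean-field value three. In the resulting gap, for all small infection rates, the network stops an infection introduced at one random vertex, yet an infection of any positive initial density persists for an exponentially long time. On the adaptive Erd\H{o}s-R\'enyi graph we show that the supercritical phase contains both a region of exponentially long survival and a region of extinction in at most linear time.
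\end{abstract}

\section{Introduction}

In the contact process on a graph, infected vertices recover at rate $1$ and pass the infection along each edge at rate $\la>0$. The first question to ask about a model of a social network is whether it has an epidemic threshold, that is, whether the infection is contained once $\la$ is small enough. For a scale-free network, in which the proportion of vertices of degree $k$ decays like $k^{-\tau}$, the mean-field calculation of \cite{PV01} predicts a threshold exactly when $\tau>3$.\smallskip

On static graphs this prediction fails. A vertex of high degree and its neighbours reinfect each other for a time exponential in the degree \cite{BBCS05}, and so there is no threshold for any~$\tau$ \cite{CD09,MVY13}. In fact a threshold requires degrees with an exponential tail \cite{BNNS21,HD20}. Letting the graph evolve weakens this effect. If every vertex resamples its edges at a constant rate, independently of the infection, then the critical exponent is $\tau=4$ \cite{JM17}. Update rates depending on the degree are treated in \cite{JLM19,JLM24}.\smallskip

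People, however, change their contacts in response to an infection. Such adaptive networks have been studied in the physics literature since \cite{GDB06}, where simulations and a moment closure indicate that the thresholds for the invasion and for the persistence of an infection can differ. Rigorous work has mostly concerned infections without reinfection \cite{BB22,DY22}, or fixed graphs in which edges or vertices are temporarily switched off \cite{CSW22,CSW25}.\smallskip

The closest work to ours is that of Fernley, M\"orters and Ortgiese \cite{FMO}, who introduced the contact process on an Erd\H{o}s-R\'enyi graph in which a vertex resamples its edges only while it has an infected neighbour. They give sufficient conditions for and against an epidemic started from one vertex, and leave two questions. The first, which they single out as a challenging open problem, is to bound the infection from above on a scale-free network. The second is how long a supercritical infection lasts, and they suggest that this time might be only polynomial in the size of the graph. The process is neither monotone nor self-dual, and the graph is not stationary, so the results for independently evolving networks give no bound in either direction.\smallskip

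We address both questions. For scale-free networks we work with the whole family of update rates of \cite{JLM19,JLM24}, where a vertex of expected degree $k$ updates at a rate of order $k^\eta$, and we find the critical exponent for every $\eta$. For $0\le\eta\le1$, which includes the constant rates of \cite{FMO}, it is the same as without adaptation. For all other $\eta$ it is strictly smaller, and for $\eta\ge2$ there is an epidemic threshold for every $\tau>2$. But when $\tau<3$, no choice of $\eta$ removes an infection which is already established. So on part of the phase diagram the invasion threshold is positive while the persistence threshold is zero, an extreme form of the separation seen in \cite{GDB06}.

\section{Main results}

We first define the process on a general inhomogeneous network, then state our results and compare them with the non-adaptive case.

\begin{definition}[Adaptive contact process]\label{def:model}
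Let $p_{xy}=p_{yx}\in[0,1]$, with $p_{xx}=0$, and $\kappa_x>0$ be given for $x,y\in[N]=\{1,\dots,N\}$. The \emph{adaptive contact process} is the following Markov process $(G_t,\xi_t)_{t\ge0}$ of a graph on $[N]$ and a set of infected vertices. The graph $G_0$ contains each edge $\{x,y\}$ independently with probability $p_{xy}$, and $\xi_0$ is independent of $G_0$.
\begin{itemize}
\item[(i)] While a vertex $x$, healthy or infected, has an infected neighbour, it \emph{updates} at rate $\kappa_x$. It then loses all its edges and is joined to each $y$ independently with probability $p_{xy}$.
\item[(ii)] An infected vertex recovers at rate $1$ and infects each current neighbour at rate $\la$.
\end{itemize}
For $\beta,\kappa>0$, the \emph{homogeneous model} of \cite{FMO} has $p_{xy}=\beta/N$ for $x\ne y$, and $\kappa_x=\kappa$. The \emph{scale-free model} with parameters $\tau>2$ and $\eta\in\mathbb R$ has
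\[
w_x=\Big(\frac Nx\Big)^{1/(\tau-1)},\qquad p_{xy}=\frac{\beta w_xw_y}{N}\wedge1\quad(x\neq y),\qquad \kappa_x=\kappa w_x^\eta .
\]
\end{definition}

The initial expected degree of $x$ is of the order of its \emph{weight} $w_x$, and $G_0$ has power-law exponent $\tau$. We write
\[
I_\infty=\bigcup_{t\ge0}\xi_t,\qquad \Text=\inf\{t\ge0:\xi_t=\emptyset\}.
\]

\begin{definition}[Subcriticality, supercriticality and persistence]
Start the process from one uniformly chosen infected vertex. As in \cite{FMO}, it is \emph{subcritical} if $|I_\infty|/N\to0$ in probability, and \emph{supercritical} if $\liminf_N\p(|I_\infty|>\eps N)>0$ for some $\eps>0$. We call it \emph{strongly supercritical} if, for some $c>0$,
\[
\liminf_{N\to\infty}\p\big(I_\infty=[N],\ \Text\ge e^{cN}\big)>0 .
\]
Now let instead each vertex be initially infected independently with probability $\rho$. We call the process \emph{persistent} if for every $\rho\in(0,1]$ there is $c>0$ such that $\p(\Text\ge e^{cN})\to1$.
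\end{definition}

Our main result says that the critical exponent for an epidemic is
\[
\tepi(\eta)=\begin{cases}
3&\text{if }\eta<0,\\
4-2\eta&\text{if }0\le\eta\le\frac12,\\
3&\text{if }\frac12\le\eta\le1,\\
4-\eta&\text{if }\eta\ge1.
\end{cases}
\]

\begin{theorem}\label{thm:epi}
Consider the scale-free model with any $\beta,\kappa>0$, $\tau>2$ and $\eta\in\mathbb R$, started from one uniformly chosen vertex.
\begin{itemize}
\item[(a)] If $\tau>\tepi(\eta)$, then for all sufficiently small $\la$ the random variables $|I_\infty|$, $N\in\mathbb N$, are tight. In particular the process is subcritical.
\item[(b)] If $\tau<\tepi(\eta)$, then the process is strongly supercritical for every $\la>0$.
\end{itemize}
\end{theorem}

Our second result concerns an infection which is already widespread. Let
\[
\tper(\eta)=\max\{3,\tepi(\eta)\}.
\]

\begin{theorem}\label{thm:per}
Consider the scale-free model with any $\beta,\kappa>0$ and $\tau>2$.
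\begin{itemize}
\item[(a)] If $\eta\ge0$ and $\tau>\tper(\eta)$, then there are $\la_0,C>0$ such that, for all $\la<\la_0$, all $N$ and every initial set $\xi_0$,
\[
\E(\Text)\le\E\int_0^\infty|\xi_t|\,{\rm d}t\le CN .
\]
\item[(b)] If $\eta\in\mathbb R$ and $\tau<\tper(\eta)$, then the process is persistent for every $\la>0$.
\end{itemize}
\end{theorem}

Thus for constant update rates both transitions occur at $\tau=4$. If instead $4-\eta<\tau<3$, then for all small $\la$ the process is both subcritical and persistent.\smallskip

In the non-adaptive model, where $x$ updates at rate $\kappa_x$ at all times, the exponent separating fast from slow extinction is given in \cite[Theorem 1(a)]{JLM24}, and Table~\ref{tab} compares it with ours. There, self-duality equates the expected density started from full infection with the survival probability from one uniform vertex, so that invasion and metastability go together.

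\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
&$\eta<0$&$0\le\eta\le\frac12$&$\frac12\le\eta\le1$&$\eta>1$\\[2pt]\hline
non-adaptive \cite{JM17,JLM19,JLM24}&$4-\eta$&$4-2\eta$&$3$&$3$\\
adaptive, one initial vertex&$3$&$4-2\eta$&$3$&$4-\eta$\\
adaptive, positive initial density&$\ge3$&$4-2\eta$&$3$&$3$
\end{tabular}
\caption{Critical values of the power-law exponent $\tau$.}\label{tab}
\end{table}

The formula for $\tepi$ can be understood as follows. A vertex of large weight $k$ has about $k^{3-\tau}$ neighbours of similar weight. For $\eta\ge0$ it infects each of them with probability of order $k^{-\eta}$ before the edge disappears. This must be multiplied by the number of neighbourhoods that the vertex visits before it loses the infection. As in \cite{JLM19}, that number is about $k^{1-\eta}$ for $\eta\le\frac12$, owing to reinfection, and $k^\eta$ for $\frac12\le\eta\le1$. The other two regimes are caused by adaptation. For $\eta>1$ the number is only $k$, because in a healthy population the vertex cannot move on before it has infected a neighbour, which takes time $1/k$. For $\eta<0$ it is bounded, because the neighbours all leave before the vertex itself updates.\smallskip

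Our last result concerns the extinction time in the homogeneous model.

\begin{theorem}\label{thm:hom}
Consider the homogeneous model.
\begin{itemize}
\item[(a)] If $\beta<1$, then $\E(\Text)\le\big(1+\frac{\la\beta}{2\kappa(1-\beta)}\big)N$ for every initial set $\xi_0$.
\item[(b)] If $\la\beta\kappa>2(1+\kappa)(1+2\kappa+\la)$, then the process is strongly supercritical and persistent.
\end{itemize}
\end{theorem}

By \cite[Theorem 2.4(b)]{FMO}, the homogeneous model is supercritical when
\[
\Big(\frac{\la\beta}{1+2\kappa+\la}\Big)^2>1-\frac{\kappa(\la+\kappa)(1-e^{-\beta\la/(\kappa+\la)})}{(1+\kappa)(1+2\kappa+\la)} .
\]
For any $\kappa$, this holds if $\beta<1$ is close to $1$ and $\la$ is large. So the polynomial bound on the extinction time suggested in \cite[Remark 2.6]{FMO} holds in one part of the supercritical phase and fails in another.

\begin{remark}[Cases not covered]
We do not treat the boundary cases $\tau=\tepi(\eta)$ and $\tau=\tper(\eta)$. For $\eta<0$ and $\tau>3$ we prove subcriticality, but we do not bound the extinction time from a positive initial density.
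\end{remark}

\section{Overview}

Section~\ref{sec:cp} develops two tools for general networks. Both apply at all times, and so also long after the approximation by a forest used in \cite{FMO} has broken down.\smallskip

The first is an upper bound. Following Jacob and M\"orters \cite{JM17}, we reveal an edge only when the infection tries to use it. In the adaptive model we must also look at edges to decide whether a vertex may update, but any edge found in this way is destroyed at once. A known edge can last a long time, since nothing happens to it in healthy surroundings. However, whenever it can reinfect a vertex, it also allows that vertex to update. Comparing these two rates gives a closed system of linear inequalities for the expected times that the vertices spend infected.\smallskip

The second tool is a lower bound. Whatever the state of the graph, an infected vertex which updates receives a fresh neighbourhood. We show that the infection survives exponentially long if, within this star alone, one such update guarantees on average more than one further such update. To keep the stars disjoint we follow only the most recent $\eps N$ of them. Extinction then requires a large deviation for a block of consecutive stars.\smallskip

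Section~\ref{sec:sf} treats the scale-free model. The lower bound gives Theorem~\ref{thm:epi}(b). Persistence for $\tau<3$ can occur when a single infection dies out, and it needs a collective argument. We show that a widespread infection forces most vertices of high weight to keep updating, which keeps the graph between them well connected, which in turn sustains the infection. The upper bound gives Theorem~\ref{thm:per}(a), and Theorem~\ref{thm:epi}(a) for $0\le\eta\le1$. For the remaining $\eta$ we count how often a vertex can move in a multitype version of the evolving forest of \cite{FMO}. Section~\ref{sec:hom} treats the homogeneous model.

\section{The contact process}\label{sec:cp}

In this section $p_{xy}$ and $\kappa_x$ are general, and $d_x=\sum_yp_{xy}$. The \emph{graphical construction} consists of the graph $G_0$ and the following independent Poisson processes. Each vertex $x$ has \emph{recovery marks} at rate $1$ and \emph{rings} at rate $\kappa_x$, and each ordered pair has \emph{arrows} $x\to y$ at rate $\la$. An arrow infects $y$ if $x$ is an infected neighbour of $y$. Each ring of $x$ carries an independent \emph{proposal}, a set containing each $y$ independently with probability $p_{xy}$. If $x$ has an infected neighbour at the ring, then it updates and the proposal becomes its neighbourhood.

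\subsection{Exploring with the transmissions}

Initially we regard all pairs of vertices as \emph{unknown}. We \emph{examine} an unknown pair, and so learn whether it is an edge, in only two situations.
\begin{itemize}
\item At an arrow $x\to y$ with $x$ infected and $y$ healthy, we examine $\{x,y\}$.
\item At a ring of $x$, we examine the pairs $\{x,y\}$ with $y$ infected.
\end{itemize}
When $x$ updates, all pairs containing $x$ become unknown again. The set $\xi_0$, the Poisson times and the results of the examinations determine all infections and update times, and we work in the filtration they generate. By induction over the Poisson times, given the past, each unknown pair $\{x,y\}$ is independently an edge with probability $p_{xy}$.

A \emph{link} is a pair known to be an edge. An edge found at a ring triggers an update and becomes unknown at once. Hence every link is \emph{made} by an infected vertex $x$ as it infects a healthy vertex $y$, and this happens at rate at most $\la p_{xy}\1_{\{x\in\xi_t\}}$. Put
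\[
d_x^+=\sum_{y:\,\kappa_y>\kappa_x}p_{xy},\quad q_x=\frac{\kappa_x}{1+2\kappa_x+\la d_x},\quad m_x=\Big\lceil\frac{\log(2+d_x)}{q_x}\Big\rceil,\quad\theta_x=2+\frac{2\la(1+m_x)}{\kappa_x}.
\]

\begin{proposition}\label{prop:upper}
Fix $t<\infty$ and let $A_x=\E\int_0^t\1_{\{x\in\xi_s\}}\,{\rm d}s$. If $2\la^2(1+d_x^+)\le\kappa_x$, then
\[
A_x\le\theta_xB_x,\qquad\text{where }B_x=\p(x\in\xi_0)+\la\sum_yp_{xy}A_y .
\]
\end{proposition}

\begin{proof}
All counts refer to the interval $[0,t]$. Call an infection of $x$ \emph{fresh} if it is present at time $0$ or makes a new link. The expected number of fresh infections of $x$ is at most $B_x$. Let $R_x$ be the expected number of infections of $x$ across existing links. Since $A_x$ is the expected number of recoveries of $x$, we have $A_x\le B_x+R_x$.

A \emph{spoke} is a link made by $x$ to a vertex $y$ with $\kappa_y\le\kappa_x$. The updates of $x$ cut time into periods. The first $m_x$ spokes made in a period are \emph{early} and the others are \emph{late}.\smallskip

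\emph{Step 1. Late spokes are rare.} When a spoke to $y$ has just been made, $y$ is infected. Wait for the first of the following events: a ring of $x$, at rate $\kappa_x$; a recovery mark or ring of $y$, at rate at most $1+\kappa_x$; a new spoke, at rate at most $\la d_x$. With conditional probability at least $q_x$ the ring of $x$ comes first, and then $x$ updates. So, given the past, a spoke has $m_x$ successors in its period with probability at most $(1-q_x)^{m_x}\le1/(2+d_x)$. Each late spoke is the $m_x$-th successor of an earlier spoke, and the expected number of spokes is at most $\la d_xA_x$. Hence the expected number of late spokes is at most $\la A_x$.\smallskip

\emph{Step 2. Links other than early spokes.} Such a link at $x$ is made by another vertex, or is made by $x$ to some $y$ with $\kappa_y>\kappa_x$, or is a late spoke. Their expected number is therefore at most $B_x+\la d_x^+A_x+\la A_x$. A link $\{x,y\}$ infects $x$ at rate at most $\la\1_{\{y\in\xi_s\}}$, and it is destroyed at rate at least $\kappa_x\1_{\{y\in\xi_s\}}$. So, given the past when it is made, it goes on to infect $x$ at most $\la/\kappa_x$ times in expectation.\smallskip

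\emph{Step 3. Early spokes.} Let $S$ be the expected time during which $x$ is healthy and joined by an early spoke to an infected vertex. At most $m_x$ early spokes exist at any time, so they contribute at most $\la m_xS$ to $R_x$. The expected number of updates of $x$ during this time is $\kappa_xS$. Each such update leaves $x$ healthy and without links, so $x$ needs a fresh infection before it can make another spoke. The first such update is also preceded by a fresh infection. Thus $\kappa_xS\le B_x$.\smallskip

Altogether
\[
A_x\le B_x+\frac{\la}{\kappa_x}\Big((1+m_x)B_x+\la(1+d_x^+)A_x\Big)\le\frac{\theta_x}2B_x+\frac12A_x ,
\]
and the claim follows as $A_x\le t$ is finite.
\end{proof}

\subsection{Regeneration at updates}

Let $H\subseteq V\subseteq[N]$ be sets, depending on $N$, such that for some constant $C_0$, all large $N$ and all $x\in H$,
\begin{equation}\label{eq:reg}
\begin{gathered}
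|H|\ge N/C_0,\qquad 1/C_0\le\kappa_x\le C_0,\qquad\max_y\kappa_y\le N^{C_0},\\
p_{xy}\ge1/(C_0N)\ \text{ for all }y\ne x,\qquad p_{xy}\le C_0/N\ \text{ for all }y\in V.
\end{gathered}
\end{equation}

\begin{definition}[Star process]
For $x\in H$, take the star with centre $x$ whose leaves are the neighbours of $x$ in $G_0$ that lie in $V$. The \emph{star process} is the contact process on this star, built from the graphical construction and started from $\{x\}$, in which each leaf is deleted at its first ring and the rings of $x$ have no effect.

The centre is \emph{renewed} if there is a ring of $x$ at which some remaining leaf is infected, and $x$ is infected at this ring and at all its earlier rings. A leaf $y\in H$ is \emph{exported} if its first ring precedes the first ring of $x$, and both $x$ and $y$ are infected just before it. We define
\[
\zeta_x=\1_{\{\text{the centre is renewed}\}}+\#\{\text{exported leaves}\}.
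\]
\end{definition}

A leaf $y\in H$ is exported if an arrow $x\to y$ precedes all recovery marks of $x$ and all rings of $x$ and $y$, and the next recovery mark or ring at $x$ or $y$ is a ring of $y$. Hence
\begin{equation}\label{eq:export}
\E(\zeta_x)\ge\p(\text{the centre is renewed})+\sum_{y\in H}p_{xy}\,\frac{\la}{1+\la+\kappa_x+\kappa_y}\cdot\frac{\kappa_y}{2+\kappa_x+\kappa_y}.
\end{equation}

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:reg}, and that there is $\delta\in(0,1)$ with $\E(\zeta_x)\ge1+\delta$ for all large $N$ and all $x\in H$. Then the process is strongly supercritical and persistent.
\end{proposition}

\begin{proof}
A \emph{launch} is an update of an infected vertex of $H$. If $\xi_0$ is a single vertex of $H$, we also count time $0$ as a launch of that vertex. Let $\nu$ be the total number of launches. Let $M\in\mathbb N$ and $L=\lceil\eps N\rceil$, where the constants $M$ and $\eps$ are chosen in Step 2.\smallskip

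\emph{Step 1. Construction.} Take independent copies $\omega_0,\omega_1,\dots$ of the graphical construction. The $j$th launch, say of $x$, starts \emph{session} $j$ as follows. First we close session $j-L$, if it is open. Then we give $x$ its neighbourhood in the graph of $\omega_j$, and call its neighbours in $V$ the leaves. If there are more than $M$ leaves, or if a leaf is engaged in an open session, then session $j$ is \emph{void} and is not opened. Otherwise it is opened, and $x$ and the leaves become \emph{engaged} in it.

A vertex engaged in session $j$ takes its recovery marks and rings from $\omega_j$, shifted to begin at the launch. The same goes for the arrows between the centre and its engaged leaves. A leaf is released at its first ring. The session is closed when its centre next updates, and closing a session releases all its vertices. Releases are carried out before a new session starts, so a vertex is never engaged in two sessions at once. All other randomness is read from $\omega_0$.

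We only ever switch to unused independent randomness, and we do so at stopping times. So this constructs the adaptive contact process. Its evolution up to the $j$th launch is determined by $\mathcal G_j=\sigma(\xi_0,\omega_0,\dots,\omega_{j-1})$.\smallskip

\emph{Step 2. Offspring numbers.} If the $j$th launch is of $x$, let $Z_j$ be the variable $\zeta_x$ computed from $\omega_j$, except that $Z_j=0$ if the session is void. If there is no $j$th launch, let $Z_j=2$. Then $Z_j$ is $\mathcal G_{j+1}$-measurable and $0\le Z_j\le M+1$.

The number $\Delta$ of leaves satisfies $\E(\Delta)\le C_0$ and $\E((1+\Delta)^2)\le(2+C_0)^2$, and we have $\zeta_x\le1+\Delta$. At most $(M+1)L$ vertices are engaged at any time. By the Cauchy--Schwarz inequality,
\[
\E(Z_j\mid\mathcal G_j)\ge1+\delta-(2+C_0)\Big(\frac{C_0}M+\frac{C_0(M+1)L}{N}\Big)^{1/2}\ge1+\frac\delta2
\]
for large $N$, if we choose $M$ large and then $\eps$ small. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, there are constants $\alpha,c_1>0$ such that
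\begin{equation}\label{eq:mgf}
\E\big(e^{-\alpha(Z_j-1)}\mid\mathcal G_j\big)\le e^{-c_1}\qquad\text{for all }j\ge1.
\end{equation}

\emph{Step 3. The last sessions.} Suppose that $\nu=k\ge1$, and put $l=k\wedge L$. Consider a non-void session $j$ with $k-l<j\le k$. There is no launch $j+L$, so this session stays open until its centre updates. Until then the edges from the centre to its engaged leaves are present, and so the true infection contains that of the star process of $\omega_j$.

It follows that each exported leaf performs a launch at its first ring. If the centre is renewed, then it updates no later than the ring in the definition of renewal, and it is infected when it does so. Thus at least $Z_j$ launches are performed by vertices engaged in session $j$. These launches have indices in $(j,k]$, and they are distinct for distinct $j$. Therefore
\[
\sum_{j=k-l+1}^k(Z_j-1)\le-1 .
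\]
By \eqref{eq:mgf} and Markov's inequality, $\p(\nu=k)\le e^{-c_1(k\wedge L)}$. The maximal inequality for the supermartingale $\exp(-\alpha\sum_{j\le k}(Z_j-1))$ also gives $\p(1\le\nu\le L)\le e^{-\alpha}$. With $c_2=c_1\eps/2$ we conclude that, for each fixed $k\ge1$,
\begin{equation}\label{eq:dich}
\limsup_{N\to\infty}\p\big(k\le\nu\le e^{c_2N}\big)\le e^{-\alpha}\wedge\frac{e^{-c_1k}}{1-e^{-c_1}}.
\end{equation}

\emph{Step 4. Conclusion.} We return to the ordinary graphical construction. Launches occur at rate at most $C_0N$, and only before $\Text$. By Markov's inequality,
\[
\p\big(\nu>e^{c_2N},\ \Text<e^{c_2N/2}\big)\to0 .
\]
At a launch of $x$, a given vertex $y\ne x$ becomes a neighbour of $x$, and the next Poisson point is an arrow $x\to y$, with conditional probability at least $N^{-C}$ for some constant $C$. Hence
\[
\p\big(\nu>e^{c_2N},\ I_\infty\ne[N]\big)\le N(1-N^{-C})^{\lfloor e^{c_2N}\rfloor}\to0 .
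\]
A uniformly chosen initial vertex lies in $H$ with probability at least $1/C_0$, and then $\nu\ge1$. So \eqref{eq:dich} with $k=1$, applied conditionally on this event, gives strong supercriticality.

Finally, let the initial density be $\rho>0$. For every fixed $r$, with high probability $G_0$ has $r$ disjoint edges inside $\xi_0\cap H$, because each of $r$ disjoint sets of linear size spans an edge. For each of these edges independently, with probability at least $1/(1+C_0)$, the first recovery mark or ring at its two ends is a ring, and this ring is a launch. So $\nu\to\infty$ in probability, and \eqref{eq:dich} with $k\to\infty$ gives persistence.
\end{proof}

\section{The scale-free dynamics}\label{sec:sf}

Comparison with an integral shows that, for $0\le a<\tau-1$ and $K\ge1$,
\begin{equation}\label{eq:mom}
\frac1N\sum_yw_y^a\le C,\qquad\frac1N\sum_{y:\,w_y>K}w_y^a\le CK^{a+1-\tau}.
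\end{equation}
In particular $d_x\le Cw_x$. For a large constant $K\ge3$, the \emph{hubs} are the elements of
\[
H=\{x:K\le w_x\le2K\}.
\]
A vertex is \emph{light} if its weight is at most $2$. For $N$ large depending on $K$, and distinct $x,y\in H$,
\begin{equation}\label{eq:hubs}
|H|\ge cK^{1-\tau}N,\qquad p_{xy}\ge\frac{\beta K^2}N,\qquad\sum_{z\text{ light}}p_{xz}\ge cK .
\end{equation}
Here and below the positive constants $c,C$ may change from line to line and do not depend on $N$ or $K$. They may depend on $\la$ in Sections~\ref{sec:super} and~\ref{sec:pers}, but not in Sections~\ref{sec:fast} and~\ref{sec:sub}, where we assume $\la\le1$.

\subsection{Supercriticality for the scale-free dynamics}\label{sec:super}

We take $V=\{y:w_y\le2K\}$, so that \eqref{eq:reg} holds for every fixed $K$. It remains to estimate $\E(\zeta_x)$ for $x\in H$.

\begin{lemma}\label{lem:renew}
Let $f_x$ be the probability that the centre $x\in H$ is not renewed.
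\begin{itemize}
\item[(i)] If $\eta>0$, then $f_x\le CK^{-(\eta\wedge1)}$.
\item[(ii)] If $\eta\ge0$ and $s\in(0,1)$, then $f_x\le CK^{\eta-s}$, where $C$ may depend on $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Light vertices ring at rate at most $\bar\kappa=2^\eta\kappa$, and $\bar\kappa\le\kappa_x$.\smallskip

(i) By \eqref{eq:hubs} and a Chernoff bound, there are at least $cK$ light leaves, except with probability $e^{-cK}$. On this event, let $y$ be the first light leaf to receive an arrow from $x$, and let $U$ be the time of the first ring of $x$ after that arrow. The conditional mean of $U$ is at most $1/(c\la K)+1/\kappa_x$. The centre is renewed unless $[0,U]$ contains a recovery mark of $x$ or $y$, or a ring of $y$. These points are independent of $U$ given $y$, and they have total rate at most $2+\bar\kappa$. This gives (i).\smallskip

(ii) Let $t_1<t_2<\cdots$ be the recovery marks and rings of $x$, taken together, and let $t_0=0$. The gaps $g_i=t_i-t_{i-1}$ are independent exponentials of rate $b=1+\kappa_x$. The index $J$ of the first ring is independent of them, with $\p(J>i)=b^{-i}$ and $\p(J=i)=\kappa_xb^{-i}$. Put $a_i=1\wedge(g_i/2)$.

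For $1\le i\le J$, a \emph{bridge} at $t_i$ is a light leaf $y$ such that
\begin{itemize}
\item $y$ has no ring before $t_i+1$ and no recovery mark in $[t_i-1,t_i+1]$;
\item there is an arrow $x\to y$ in $(t_i-a_i,t_i)$;
\item if $i<J$, there is an arrow $y\to x$ in $(t_i,t_i+a_{i+1})$.
\end{itemize}
Suppose that there is a bridge at each of $t_1,\dots,t_J$. By induction, $x$ is infected throughout $[t_i-a_i,t_i)$ for every $i\le J$. So $x$ and a leaf are both infected at $t_J$, and the centre is renewed.

Condition on $(t_i)$ and $J$. For $i<J$, each light vertex $y$ is independently a bridge at $t_i$ with probability at least $c\,p_{xy}e^{-\bar\kappa t_i}a_ia_{i+1}$. By \eqref{eq:hubs} and the inequality $e^{-u}\le u^{-s}$, there is no bridge at $t_i$ with probability at most
\[
CK^{-s}e^{s\bar\kappa t_i}(a_ia_{i+1})^{-s}.
\]
For $i=J$ the same holds without the factor $a_{i+1}$. Let $b'=b-s\bar\kappa$, so that $b'-1\ge(1-s)\kappa_x\ge cb$. Since $s<1$, integration gives
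\[
\E(e^{s\bar\kappa g_i})=\frac b{b'},\qquad\E(e^{s\bar\kappa g_i}a_i^{-s})\le C\,\frac b{b'}\,b^s,\qquad\E(a_i^{-s})\le Cb^s .
\]
Summing over $i$, we obtain
\[
f_x\le CK^{-s}\sum_{i\ge1}\Big(\frac b{b'}\Big)^i\big(b^{-i}b^{2s}+\kappa_xb^{-i}b^s\big)=CK^{-s}\,\frac{b^{2s}+\kappa_xb^s}{b'-1}\le CK^{-s}b\le CK^{\eta-s}.\qedhere
\]
\end{proof}

For $\eta<0$ we use the following consequence of \cite[Lemma 3.1(i),(ii)]{MVY13} and monotonicity in $\la$, which goes back to \cite{BBCS05}. For each $\la>0$ there is $c>0$ such that, for all large $\ell$, the ordinary contact process on a star with $\ell$ leaves, started from the centre, is alive at time $e^{c\ell}$ with probability at least $1/4$.

\begin{lemma}\label{lem:slowstar}
If $\eta<0$, $\tau<3$ and $K$ is large, then $\E(\zeta_x)\ge cK^{3-\tau}$ for all $x\in H$.
\end{lemma}

\begin{proof}
Let $T=K^{-\eta}$, so that $2^\eta\kappa\le\kappa_yT\le\kappa$ for all $y\in H$. Split $H\setminus\{x\}$ into halves $H_1$ and $H_2$. By \eqref{eq:hubs}, with probability at least $1/2$ there are at least $cK^{3-\tau}$ leaves in $H_1$ with no ring in $[0,T]$. The star process restricted to $x$ and these leaves is then alive at time $T$ with probability at least $1/4$, because $T$ is only polynomial in $K$. For each $t\in[2,T]$, the Markov property at time $t-2$ now shows that $x$ is infected in the restricted process at time $t-1$ with probability at least $c$.

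Suppose that this happens, and that $y\in H_2$ is a leaf whose first ring is at $t$. Then $y$ is exported provided that $x$ has no ring in $[0,T]$, and that $[t-1,t]$ contains an arrow $x\to y$ and no recovery mark of $x$ or $y$. This has conditional probability at least $c$. The first ring of $y$ is independent of the restricted process, and it falls in $[2,T]$ with probability at least $c$. Hence $\E(\zeta_x)\ge c\sum_{y\in H_2}p_{xy}\ge cK^{3-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epi}(b)]
For $\eta<0$, Lemma~\ref{lem:slowstar} gives $\E(\zeta_x)\ge2$ when $K$ is large. For $\eta\ge0$, \eqref{eq:export} and \eqref{eq:hubs} give
\[
\E(\zeta_x)\ge1-f_x+cK^{3-\tau-\eta}.
\]
If $\eta\ge\frac12$, then $\tau<\tepi(\eta)$ means $3-\tau-\eta>-(\eta\wedge1)$, and we use Lemma~\ref{lem:renew}(i). If $0\le\eta<\frac12$, then $3-\tau-\eta>\eta-s$ for some $s\in(0,1)$, and we use Lemma~\ref{lem:renew}(ii). In each case the hypothesis of Proposition~\ref{prop:lower} holds for a large fixed $K$. So the process is strongly supercritical, and also persistent.
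\end{proof}

\subsection{Persistence for the scale-free dynamics}\label{sec:pers}

\begin{proof}[Proof of Theorem \ref{thm:per}(b)]
The case $\tau<\tepi(\eta)$ has just been proved, so assume $\tau<3$. Write
\[
n=|H|,\qquad D=\frac{\beta K^2n}N\ge cK^{3-\tau},\qquad a=\frac\rho{10},\qquad Y_t=|\xi_t\cap H| .
\]
We fix $K$ so large that
\begin{equation}\label{eq:D}
\frac{a^2D}8\ge\frac{2^{2+|\eta|}}a+\log3+1\qquad\text{and}\qquad\la a^2D\ge4 .
\end{equation}
With high probability $Y_0>8an$. Call $G_t$ \emph{well connected} if any two disjoint sets $A,B\subseteq H$ with $|A|\ge3an$ and $|B|\ge an$ are joined by at least $a^2Dn/2$ edges. Let $\sigma$ be the first time at which $Y_t<5an$ or $G_t$ is not well connected. Then $\Text\ge\sigma$.

Let $\kappa_-=\min_{x\in H}\kappa_x$ and $h=2/(a\kappa_-)$. Define windows $W_i=[ih,(i+1)h)$ for $i\ge0$, and $W_{-1}=\emptyset$. Let $\mathcal U_i$ be the event that all but at most $2an$ hubs update during $W_i$.\smallskip

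\emph{Step 1. Updates keep the hubs well connected.} For a set $S$ of rings of hubs in $W_{i-1}\cup W_i$, define a graph $G^S$ on $H$ as follows. The pair $\{x,y\}$ is decided by the proposal of the latest ring in $S$ at $x$ or $y$, or by $G_0$ if there is no such ring. Let $\mathcal E_i$ be the event that, in every $G^S$, any two disjoint sets of size at least $an$ are joined by at least $a^2Dn/2$ edges.

Given the ring times, each $G^S$ has independent edges, each present with probability at least $D/n$. By a Chernoff bound, a given $S$ and a given pair of sets violate the requirement with probability at most $e^{-a^2Dn/8}$. The number of rings of hubs in $W_{i-1}\cup W_i$ is Poisson with mean $\mu\le2^{2+|\eta|}n/a$, so the expected number of sets $S$ is $e^\mu$. By \eqref{eq:D},
\[
\p(\mathcal E_i^c)\le3^ne^\mu e^{-a^2Dn/8}\le e^{-n}.
\]
On $\mathcal E_0$ the graph is well connected throughout $W_0$. For $i\ge1$, it is well connected throughout $W_i$ on the event $\mathcal E_i\cap\mathcal U_{i-1}$. Indeed, for $t\in W_i$ let $S$ be the set of rings in $[(i-1)h,t]$ at which hubs actually updated. At least $an$ vertices of $A$ updated in $W_{i-1}$, and their edges within $H$ are the same in $G_t$ as in $G^S$.\smallskip

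\emph{Step 2. The infection keeps the hubs updating.} Before time $\sigma$, fewer than $an$ hubs are without an infected neighbour. Otherwise we could take a set $B$ of $\lceil an\rceil$ such hubs, and it would have no edge to $A=(\xi_t\cap H)\setminus B$, although $|A|\ge3an$.

Consider the number of hubs which have not yet updated in the current window. While $t<\sigma$ and this number exceeds $2an$, it decreases at rate at least $\kappa_-an=2n/h$. It cannot decrease more than $n$ times in one window. Hence
\[
\p\big(\mathcal U_i^c,\ \sigma\ge(i+1)h\big)\le\p\big(\operatorname{Pois}(2n)\le n\big)\le e^{-n/4}.
\]

\emph{Step 3. Connectivity sustains the infection.} Suppose that $t<\sigma$ and $Y_t\le8an$. Then at least $an$ hubs are healthy, so $Y$ increases by one at rate at least $\la a^2Dn/2\ge2n$. It decreases by one at rate at most $n$. So $2^{-Y_t}$ is a supermartingale during such stretches of time. After a jump of $Y$ down to $\lfloor8an\rfloor$ before $\sigma$, the probability that $Y$ falls below $5an$ by time $\sigma$, without first exceeding $8an$, is therefore at most $2^{1-3an}$. The expected number of downward jumps by time $t$ is at most $nt$.\smallskip

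Combining the three steps,
\[
\p(\sigma\le t)\le\p(Y_0\le8an)+\Big(1+\frac th\Big)\big(e^{-n}+e^{-n/4}\big)+nt\,2^{1-3an}.
\]
As $K$ is fixed, $n$ is of order $N$ and $h$ is bounded away from zero. So this bound tends to zero for $t=e^{\eps N}$ with $\eps>0$ small.
\end{proof}

\subsection{Fast extinction for the scale-free dynamics}\label{sec:fast}

\begin{proof}[Proof of Theorem \ref{thm:per}(a)]
Here $\eta\ge0$ and $\tau>\max\{3,4-2\eta\}$. We have $\kappa_x\ge\kappa$, and \eqref{eq:mom} gives $d_x^+\le Cw_x^{3-\tau}\le C$. So for small $\la$, Proposition~\ref{prop:upper} applies to every vertex. Moreover $1/q_x\le C(1+w_x^{1-\eta})$, whence
\[
\theta_x\le C(1+w_x^{1-2\eta})\log(2w_x).
\]
Since $\max\{2,3-2\eta\}<\tau-1$, it follows from \eqref{eq:mom} that $\frac1N\sum_xw_x^2\theta_x\le C$. Multiplying the inequality of Proposition~\ref{prop:upper} by $w_x$ and summing gives
\[
\sum_xw_xA_x\le\sum_xw_x\theta_x\,\p(x\in\xi_0)+\la\beta\Big(\frac1N\sum_xw_x^2\theta_x\Big)\sum_yw_yA_y .
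\]
For small $\la$ the last term is at most half of the left-hand side. Using $w_x\ge1$ and letting $t\to\infty$, we get
\begin{equation}\label{eq:total}
\E\int_0^\infty|\xi_t|\,{\rm d}t\le2\sum_xw_x\theta_x\,\p(x\in\xi_0),
\end{equation}
which is at most $CN$.
\end{proof}

\subsection{Subcriticality for the scale-free dynamics}\label{sec:sub}

For $\eta<0$ and $\eta>1$ we use a multitype version of the contact process on an evolving forest of \cite{FMO}.

\begin{definition}[Typed forest]
Individuals have types in $[N]$, and initially there is one infected individual, of a given type $v$. When an individual of type $x$ is first infected, it \emph{explores}: independently for each $y$, it receives a new healthy child of type $y$ with probability $p_{xy}$. Infection along the edges and recovery occur as usual. An individual of type $x$ has rings at rate $\kappa_x$, and at a ring it loses all its edges if it has an infected neighbour. If it is then healthy, it is discarded. If it is infected, it \emph{moves}, which means that it explores again as the root of a new tree.
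\end{definition}

\begin{lemma}\label{lem:moves}
Let $r_x$ be the probability that an individual of type $x$ which has just moved never moves again.
\begin{itemize}
\item[(i)] We always have $r_x\ge1/(1+\la d_x)$.
\item[(ii)] If $\eta<0$ and $\tau>3$, then $r_x\ge c$ for all $x$ and all large $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the individual has $\Delta$ children, it recovers before infecting any of them with probability $1/(1+\la\Delta)$, and then it never moves again. Now apply Jensen's inequality.\smallskip

(ii) Until the individual next loses its edges, measure time by a clock that runs only while it is infected. Record the rings of the individual and of its children that occur while this clock runs, and continue them by independent Poisson processes beyond the final reading of the clock. The time change is predictable, so the recorded rings form independent Poisson processes with their original rates.

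Suppose that every child has a recorded ring in $[0,1/\kappa_x]$ and that the individual has none. A move could then happen only at a reading above $1/\kappa_x$. By that time every child has left, since it rang while its parent was infected. So no move happens. As $\tau>3$, all $p_{xy}$ are at most $1/2$ for large $N$, and hence
\[
r_x\ge e^{-1}\prod_y\big(1-p_{xy}e^{-\kappa_y/\kappa_x}\big)\ge\exp\Big(-1-2\sum_yp_{xy}e^{-\kappa_y/\kappa_x}\Big).
\]
Finally $e^{-\kappa_y/\kappa_x}=\exp(-(w_x/w_y)^{|\eta|})\le Cw_y/w_x$. So the last sum is at most $\frac CN\sum_yw_y^2\le C$.
\end{proof}

\begin{lemma}\label{lem:forest}
Suppose that $\eta\notin[0,1]$ and $\tau>\tepi(\eta)$. Let $X_y$ be the expected number of explorations by individuals of type $y$. For small $\la$ and large $N$,
\[
\sum_yw_yX_y\le Cw_v^2 .
\]
\end{lemma}

\begin{proof}
Until a child is first infected, only its parent can be an infected neighbour. As observed in \cite{FMO}, a new child of type $y$ is therefore ever infected with conditional probability at most $\la/(\la+\kappa_y)$. Once infected, it explores at most $1+1/r_y$ times in conditional expectation. If $X_y^{(n)}$ is defined like $X_y$ but counts only the first $n$ explorations in the forest, then
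\[
X_y^{(n)}\le\Big(1+\frac1{r_y}\Big)\Big(\1_{\{y=v\}}+\frac\la{\la+\kappa_y}\sum_xp_{xy}X_x^{(n)}\Big).
\]
By Lemma~\ref{lem:moves}(i) we have $1+1/r_y\le Cw_y$. Thus
\[
\sum_yw_yX_y^{(n)}\le Cw_v^2+\Lambda\sum_xw_xX_x^{(n)},\qquad\text{where }\Lambda=\frac\beta N\sum_yw_y^2\Big(1+\frac1{r_y}\Big)\frac\la{\la+\kappa_y}.
\]
If $\eta>1$, then $\Lambda\le\frac{C\la}N\sum_yw_y^{3-\eta}\le C\la$, because $3-\eta<\tau-1$. If $\eta<0$, choose $\delta\in(0,1)$ with $2+\delta|\eta|<\tau-1$. Then Lemma~\ref{lem:moves}(ii) and the bound $\la/(\la+\kappa_y)\le(\la/\kappa_y)^\delta$ give $\Lambda\le C\la^\delta$. In both cases $\Lambda\le1/2$ for small $\la$. Rearrange and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epi}(a)]
If $0\le\eta\le1$, then $\tepi(\eta)=\tper(\eta)$ and \eqref{eq:total} applies with $\p(x\in\xi_0)=1/N$. Its left-hand side is the expected number of recoveries, so $\E|I_\infty|\le C$.

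Now let $\eta\notin[0,1]$, and condition on the initial vertex $v$. Fix $n\ge2$ and $K\ge w_v$. Let $\mathcal B$ be the event that the forest has more than $n$ explorations, or more than $n$ individuals, or an individual whose type has weight above $K$. By \eqref{eq:mom}, an exploration by type $x$ produces on average at most $Cw_x$ children, and at most $Cw_xK^{2-\tau}$ children of weight above $K$. So Lemma~\ref{lem:forest} and Markov's inequality give
\begin{equation}\label{eq:bad}
\p(\mathcal B)\le Cw_v^2\big(n^{-1}+K^{2-\tau}\big).
\end{equation}

We couple the forest with the network by identifying each individual with its type. In the network, we reveal all pairs containing a vertex when it is first infected and whenever it updates while infected. Call a vertex \emph{seen} once it has been infected or found adjacent to an infected vertex. When a healthy vertex updates, we reveal its new pairs with all seen vertices. Unseen vertices do not update, so all pairs containing an infected vertex are revealed at all times.

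A \emph{collision} occurs when, in either model, an edge indicator sampled for two previously seen vertices equals one. Before the first collision, the pairs between an exploring vertex and the unseen vertices are always unrevealed, so we can use the same indicators for them in both models. We also use the same Poisson processes. Before the first collision a vertex that updated while healthy never has an infected neighbour again, and so the two infections agree.

As long as none of the limits defining $\mathcal B$ has been exceeded, there are at most $n$ explorations and at most $n$ healthy updates. So at most $4n^2$ indicators are sampled for seen pairs, each with parameter at most $\beta K^2/N$. Therefore
\[
\p(|I_\infty|>n\mid\xi_0=\{v\})\le\p(\mathcal B)+\frac{4\beta n^2K^2}N .
\]
We average over $v$, use \eqref{eq:bad}, and let first $N\to\infty$ and then $K\to\infty$. For every $R\ge1$ this gives
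\[
\limsup_{N\to\infty}\p(|I_\infty|>n)\le R^{1-\tau}+\frac{CR^2}n ,
\]
where the first term bounds $\p(w_v>R)$. Choosing $R$ and then $n$ large proves tightness.
\end{proof}

\section{The homogeneous dynamics}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
(a) Let $e_t$ be the number of edges of $G_t$, and let $S_t$ be the sum of the degrees of the vertices that have an infected neighbour. New infections occur at total rate at most $\la S_t$. A vertex $x$ that can update has $\deg(x)\ge1$, so its update changes $e_t$ on average by at most
\[
\beta-\deg(x)\le-(1-\beta)\deg(x).
\]
Thus $e_t$ has drift at most $-\kappa(1-\beta)S_t$, and
\[
|\xi_t|+\frac{\la}{\kappa(1-\beta)}\,e_t+\int_0^t|\xi_s|\,{\rm d}s
\]
is a nonnegative supermartingale. The claim follows from $|\xi_0|\le N$ and $\E(e_0)\le\beta N/2$.\smallskip

(b) Take $H=V=[N]$, so that \eqref{eq:reg} holds. By \eqref{eq:export},
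\[
\liminf_{N\to\infty}\E(\zeta_x)\ge\frac{\la\beta}{1+2\kappa+\la}\cdot\frac{\kappa}{2(1+\kappa)}>1,
\]
and Proposition~\ref{prop:lower} applies.
\end{proof}

\end{document}
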